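\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\SX}{{\mathcal S}{\mathcal X}(\R^t)}
\newcommand{\B}{{\mathbf B}}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The tropical boundary as an equator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Fock and Goncharov compactified the positive real part of a positive space, and identified the boundary with the sphere of rays in the tropical space. We give a short proof of their theorem. We treat the dequantization parameter as an extra homogeneous coordinate, which records the logarithm of the constant function $2$. The compactification then becomes a graph over a closed hemisphere, and its boundary lies over the equator.

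The same hemisphere yields the comparison with Thurston's compactification for surfaces with holes. The proof uses trace identities and no measured laminations.
\end{abstract}

\section{Introduction}

\subsection{Geometric motivation: Thurston's boundary}

A hyperbolic structure on a surface assigns a length to every simple loop. Taken up to a common factor, these lengths map the Teichm\"uller space to an infinite dimensional projective space. Thurston proved that the closure of the image is a ball, bounded by the sphere of projective measured laminations \cite{FLP}.

This ball has been described in coordinates in several ways. Papadopoulos \cite{P} related it to shear coordinates. For surfaces with cusps, Hamenst\"adt \cite{H} used length functions to realise it as a convex polyhedron. For closed surfaces, Cooper and Pfaff \cite{CP} announced coordinates in which it is the radial compactification of a vector space.

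When the surface has holes, the changes of exponential shear coordinates involve no subtraction, and neither do the traces of loops \cite{FG1}. This led Fock and Goncharov \cite{FG3} to a general form of Thurston's construction.

\subsection{Algebraic perspective: positive spaces}

Call a rational function of $X_1,\dots,X_n$ {\it positive} if it can be built from $1,X_1,\dots,X_n$ by sums, products and quotients. A {\it positive space} $\X$ carries a family of rational coordinate systems, each expressed through any other by positive functions. So all of them define the same semifield $\Q_+(\X)$ of positive functions.

Two sets of points are attached to $\X$. In any coordinate system, $\X(\R_{>0})$ is a copy of $\R_{>0}^n$, and the tropical space $\X(\R^t)$ is a copy of $\R^n$. A positive function $F$ gives a piecewise linear function $F^t$ on the latter, on replacing $(+,\times,/,1)$ by $(\max,+,-,0)$. Tropical coordinates change by the same rule.

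The logarithms of positive functions map $\X(\R_{>0})$ to a projective space. The closure of the image is the {\it tropical compactification}. The main theorem of Fock and Goncharov \cite[Proposition 2.2]{FG3} says that {\it its boundary is the sphere of rays in $\X(\R^t)$}. They also identify this boundary with Thurston's in the case of a surface \cite[Proposition 2.3]{FG3}. We prove both statements. The special completions of cluster varieties, a separate construction of \cite{FG3}, are not considered here.

\subsection{Tropical compactifications and hemispheres}

The argument in \cite{FG3} starts from the boundary. It produces boundary points as limits along rays, and then sketches why an arbitrary convergent family gives nothing new. The second step is carried out under the provisional assumption that the coordinate functions do not all vanish at the limit point. To complete that route one has to remove the assumption, separate interior limits from boundary ones, and compare the topologies.

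There are two other approaches. Alessandrini \cite{A1,A2} describes logarithmic limits of arbitrary semi-algebraic sets, using cell decompositions and non-archimedean fields. Le \cite[Section 7]{Le} obtains a closed ball by showing that the radial compactification in logarithmic coordinates is independent of the chart. Ishibashi \cite{I} takes this radial model as the definition.

We keep the original definition and parametrise the whole compactification by one formula. For a positive function $F$, the expression
$$
h\log F(e^{x_1/h},\dots,e^{x_n/h})
$$
extends to a continuous homogeneous function on the closed half-space $h\geq 0$. For $F=X_i$ it equals $x_i$, and {\it for the constant $F=2$ it equals $h\log 2$}. So the map formed by all these functions has a linear left inverse, and its projectivisation embeds a closed hemisphere. A hemisphere is compact, so there are no further limit points to look for. No convergent families or changes of chart have to be examined, and the topology of the closed ball comes with the statement. The complete proof is in Section \ref{main}.

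\paragraph{Example.} Let $n=1$. The functions $2$, $X$, $1+X$ give the arc
$$
\bigl(h\log 2 : x : h\log(1+e^{x/h})\bigr),\qquad x^2+h^2=1,\quad h\geq 0.
$$
Its ends $(0:1:1)$ and $(0:-1:0)$ are the two tropical rays.

\vskip 2mm
The parameter $h$ is that of Maslov dequantization, see \cite{V}. It appears in this setting in \cite[Section 5]{FG2} and \cite{A1}, and the limit $h\to0$ is also the analytic input of \cite{FG3}. Reading such a parameter off a constant function is familiar from Berkovich's hybrid spaces \cite{B}. Our contribution is to use it as a homogeneous coordinate, which removes the surjectivity argument.

\subsection{Comparison with Thurston's compactification}

Positivity of traces, which is the argument of \cite{FG3}, shows that lengths extend to the same half-space. To identify the two compactifications one must also know that the extended lengths separate points. The usual way to see this is to interpret tropical points as measured laminations \cite{FG1}, and then to invoke the classification of laminations by intersection numbers \cite{FLP}.

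In Section \ref{surf} we recover $(x,h)$ from the lengths directly. One trace identity determines $h$. This step adapts the classical convexity proof that lengths embed the Teichm\"uller space projectively \cite[Expos\'e 7]{FLP}; see \cite{K} for projective embeddings in the bordered case. Then $x$ is determined triangle by triangle, from three monotone equations arranged in a cycle. The main theorem does not depend on that section.

\section{Tropical boundary and Thurston boundary}

\subsection{The compactification of a positive space}\label{main}

For a set $I$, give $\R^I$ the product topology and $\PP(\R^I)=(\R^I-\{0\})/\R^*$ the quotient topology. This space is Hausdorff. Indeed, any two points lie in an open set $\{\lambda\neq0\}$, where $\lambda$ is a finite linear combination of coordinates, and $u\mapsto u/\lambda(u)$ injects this set continuously into $\R^I$.

Let $\X$ be a positive space of dimension $n\geq1$. Let $\B$ be any set generating the multiplicative group $\Q_+(\X)$, for instance a basis, as in \cite{FG3}.\footnote{This group is free abelian, since it embeds in $\Q(X_1,\dots,X_n)^*/\pm1$. The additive semigroup has no basis, since $F=F/2+F/2$.} Put
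$$
\tau:\X(\R_{>0})\lra\PP(\R^\B),\qquad \tau(p)=[\log F(p)]_{F\in\B}.
$$

\begin{definition}[\cite{FG3}]
The {\rm tropical compactification} $\overline{\X^+}$ is the closure of the image of $\tau$. The points added in taking the closure form the {\rm tropical boundary} $\partial\overline{\X^+}$.
\end{definition}

The {\it spherical tropical space} is $\SX=(\X(\R^t)-\{0\})/\R_{>0}$.

\begin{theorem}\label{thm}
The space $\overline{\X^+}$ is a closed $n$-ball, and $\tau$ is a homeomorphism onto its interior. The formula $\eta(x)=[F^t(x)]_{F\in\B}$ defines a natural homeomorphism
$$
\eta:\SX\stackrel{\sim}{\lra}\partial\overline{\X^+}.
$$
\end{theorem}

\paragraph{The hemisphere.} Fix positive coordinates $X_1,\dots,X_n$, and set
$$
H=\{(x,h)\in\R^n\times\R \mid h\geq0\},\qquad D=(H-\{0\})/\R_{>0}.
$$
So $D$ is a closed hemisphere. Its interior $\{(x:1)\}$ is identified with $\X(\R_{>0})$ by $X_i=e^{x_i}$. Its equator $\{(x:0)\}$ is $\SX$. Below, {\it homogeneous} means commuting with multiplication by positive numbers.

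\begin{lemma}\label{hemi}
Let $\Phi:H\to\R^I$ be continuous, homogeneous and injective. Suppose that its image contains no pair of opposite non-zero vectors. Then $\Phi$ induces a homeomorphism from $D$ onto the closure in $\PP(\R^I)$ of the image of the interior of $D$.
\end{lemma}

{\bf Proof}. We have $\Phi(0)=0$, so $\Phi$ vanishes nowhere else. If $\Phi(v)=c\,\Phi(w)\neq0$, then $c>0$, and therefore $v=cw$. We get a continuous injection of the compact space $D$ into a Hausdorff space, hence a closed embedding. Finally, the interior of $D$ is dense in $D$. \qed

\paragraph{Positive functions on the half-space.} Put
$$
a\oplus_hb=h\log(e^{a/h}+e^{b/h})\quad(h>0),\qquad a\oplus_0b=\max(a,b).
$$
This function of $(a,b,h)$ is homogeneous. It is continuous, because
$$
0\leq a\oplus_hb-\max(a,b)\leq h\log2 .
$$
In a subtraction free expression for $F\in\Q_+(\X)$, replace $X_i$ by $x_i$ and $(+,\times,/,1)$ by $(\oplus_h,+,-,0)$. The result is a continuous homogeneous function $\wh F$ on $H$, with
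\begin{equation}\label{hat}
\wh F(x,h)=h\log F(e^{x_1/h},\dots,e^{x_n/h})\quad(h>0),\qquad \wh F(x,0)=F^t(x).
\end{equation}
By the first formula and continuity, $\wh F$ is independent of the expression.

\vskip 2mm
{\bf Proof of Theorem \ref{thm}}. Let $\Phi=(\wh F)_{F\in\B}:H\to\R^\B$. Any positive function $G$ is a Laurent monomial in elements of $\B$, so $\wh G$ is a linear combination of components of $\Phi$. We use this for the coordinates, for the constant $2$, and for $N=\sum_i(X_i+X_i^{-1})$:
$$
\wh X_i=x_i,\qquad \wh 2=h\log2,\qquad \wh N\geq\max(|x_1|,\dots,|x_n|,h\log2).
$$
The two equalities show that $\Phi$ is injective. The inequality shows that a linear form is positive on $\Phi(H-\{0\})$, so this set contains no opposite vectors. Thus Lemma \ref{hemi} applies. By (\ref{hat}), the resulting embedding of $D$ is $\tau$ on the interior and $\eta$ on the equator. \qed

\vskip 2mm
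{\bf Remark}. Naturality holds in the following sense. The formulas for $\tau$ and $\eta$ involve no coordinates. For $\B=\Q_+(\X)$, an automorphism of $\X$ permutes the homogeneous coordinates of $\PP(\R^\B)$, and $\tau$, $\eta$ are equivariant. Forgetting coordinates identifies this compactification with the one for any other $\B$, since both are parametrised by $D$.

\subsection{The Thurston boundary of a surface with holes}\label{surf}

Let $S$ be a connected oriented surface of genus $g$ with $m\geq1$ holes and $\chi(S)<0$, other than a pair of pants. A point of the {\it enhanced Teichm\"uller space} $\T_S$ is a marked hyperbolic structure in which each hole is a cusp or an oriented geodesic boundary. Let $\LL$ be the set of isotopy classes of non-contractible simple loops, including the loops around holes. Let $\ell_\gamma$ be the length of $\gamma\in\LL$. The length $\ell_p$ of a hole $p$ is counted with the sign of its orientation.\footnote{These conventions are needed. Unsigned lengths forget the orientations. For a pair of pants the three signed lengths are coordinates on $\T_S$, so their ratios do not separate points.} The {\it Thurston compactification} is the closure of the image of
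$$
[\ell_\gamma]_{\gamma\in\LL}:\T_S\lra\PP(\R^\LL).
$$

Write $T_\gamma=2\cosh(\ell_\gamma/2)$ for the absolute value of the trace of the monodromy. We use three standard facts. For the first two see \cite{FG1,FG2}, and for the third see \cite{Lu}.

\begin{enumerate}
\item Take an ideal triangulation of $S$, with self-folded triangles allowed. A point of $\T_S$ realises its lift equivariantly by ideal triangles in the upper half-plane. Move the two triangles at a lift of an edge $E$ to $(\infty,-1,0)$ and $(\infty,0,X_E)$. The numbers $X_E$ identify $\T_S$ with $\R_{>0}^n$, where $n=6g-6+3m$. These coordinate systems are related by positive transformations. They define the positive space $\X_{PGL_2,S}$.

\item Each $T_\gamma$ is a Laurent polynomial in the $X_E^{1/2}$ with positive integer coefficients. For a hole $p$ one has $\ell_p=\log P_p$, where $P_p$ is the product of the $X_E$ over the ends of edges at $p$.

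\item Let $\alpha,\beta$ be simple loops crossing minimally, either once in a one-holed torus or twice in a four-holed sphere, this subsurface being incompressible in $S$. Then, respectively,
\begin{equation}\label{skein}
T_\alpha T_\beta=T_\gamma+T_{\gamma'}\qquad\mbox{or}\qquad
T_\alpha T_\beta=T_\gamma+T_{\gamma'}+T_{\gamma_1}T_{\gamma_2}+T_{\gamma_3}T_{\gamma_4}.
\end{equation}
The terms on the right correspond to the ways of smoothing all the crossings.
\end{enumerate}

\begin{proposition}\label{thur}
The identity map of $\T_S$ extends to a homeomorphism between the tropical compactification of $\X_{PGL_2,S}$ and the Thurston compactification. In particular, it identifies the two boundaries.
\end{proposition}

\paragraph{Lengths on the half-space.} Choose a hole $o$. Surround every other hole by an arc from $o$ to itself, and complete these disjoint arcs to an ideal triangulation. Then each hole other than $o$ lies inside a self-folded triangle and has valence one. We use the coordinates of this triangulation.

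The definition of $\wh F$ extends to positive functions of the $X_E^{1/2}$, with $X_E^{1/2}$ replaced by $x_E/2$. For $h>0$ put $\wh\ell_\gamma(x,h)=h\,\ell_\gamma(e^{x/h})$. For a hole $p$ this is the linear function $\wh P_p$. For any other loop, $|\wh\ell_\gamma-2\wh T_\gamma|\leq2h\log2$. So these functions extend to a continuous homogeneous map
$$
\Lambda=(\wh\ell_\gamma)_{\gamma\in\LL}:H\lra\R^\LL .
$$
To apply Lemma \ref{hemi}, we show that it is injective.

\begin{lemma}\label{height}
The vector $\Lambda(x,h)$ determines $h$.
\end{lemma}

{\bf Proof}. Since $S$ is not a pair of pants, it contains loops $\alpha,\beta$ as in (\ref{skein}). Put $a=(\wh\ell_\alpha+\wh\ell_\beta)/2$ and $b=|\wh\ell_\alpha-\wh\ell_\beta|/2$. Let $c_1\geq\dots\geq c_k$ be the numbers $\wh\ell_\gamma/2$, $\wh\ell_{\gamma'}/2$, together with $|\wh\ell_{\gamma_1}\pm\wh\ell_{\gamma_2}|/2$ and $|\wh\ell_{\gamma_3}\pm\wh\ell_{\gamma_4}|/2$ in the second case. So $k=2$ or $6$. For $h>0$, identity (\ref{skein}) reads
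\begin{equation}\label{cosh}
\cosh(a/h)+\cosh(b/h)=\sum_{i=1}^k\cosh(c_i/h).
\end{equation}
Smoothing the crossings of two geodesics strictly decreases the total length, so $a>c_1$ when $h>0$. Applying $h\log$ to (\ref{cosh}) and letting $h\to0$, we find $a=c_1$ when $h=0$. Hence $\Lambda$ detects whether $h=0$.

It remains to show that for fixed $a,b,c_i$ with $a>c_1$, equation (\ref{cosh}) cannot have two positive roots $h$. After rescaling, such roots would be $1$ and $1/s$ with $s>1$. For $u\geq0$ write $\bar u=\cosh u-1$, and define $f(\bar u)=\cosh su-\cosh u$. Then $f(0)=0$, and $f'(\bar u)=s\sinh su/\sinh u-1$ is positive and strictly increasing. The two equations give
$$
\bar a+\bar b-\sum\bar c_i=k-2,\qquad f(\bar a)+f(\bar b)-\sum f(\bar c_i)=0.
$$
Put $\mu=f'(\bar c_2)>0$. By convexity,
$$
f(\bar a)-f(\bar c_1)>\mu(\bar a-\bar c_1),\quad
f(\bar b)-f(\bar c_2)\geq\mu(\bar b-\bar c_2),\quad
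-f(\bar c_i)\geq-\mu\bar c_i\ \ (i\geq3).
$$
Adding up, we get $0>\mu(k-2)$, which is false. \qed

\paragraph{Corners.} Let $c$ be a corner of a triangle at a hole $p$. Lift the triangle to $(\infty,0,1)$, with $c$ at $\infty$. The edges at $\infty$ are vertical lines. Let $X_1,\dots,X_r$ be the coordinates of the edges met in one turn around $p$, moving to the right from $c$. The successive triangles have widths $1$, $X_1$, $X_1X_2$, and so on. Set
$$
U_c=1+X_1+\dots+X_1\cdots X_{r-1},\qquad V_c=X_1+X_1X_2+\dots+X_1\cdots X_r .
$$
The monodromy of this turn is $g_c:z\mapsto P_pz+U_c$. If $c'$ is the next corner at $p$, then
\begin{equation}\label{UV}
V_c+1=U_c+P_p,\qquad X_1=V_c/U_{c'}.
\end{equation}

Let $d$ be the corner at $0$ of the same triangle, $q$ its hole, and $E$ the side $(\infty,0)$. A neighbourhood of $E\cup p\cup q$ in $S$ is an incompressible pair of pants. Denote its boundary loops by $p,q,\gamma$ if $p\neq q$, and by $p,\alpha,\beta$ if $p=q$. The next lemma writes the classical trace relations of this pair of pants in terms of corners.

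\begin{lemma}\label{edge}
One has
$$
U_cV_d=\begin{cases}
P_p+P_q+\sqrt{P_pP_q}\;T_\gamma&\mbox{if }p\neq q,\\
P_p\,(T_\alpha^2+T_\beta^2+T_\alpha T_\beta T_p)&\mbox{if }p=q.
\end{cases}
$$
\end{lemma}

{\bf Proof}. The substitution $w=1-1/z$ rotates the triangle and puts $d$ at infinity. So the turn $g_d$ around the vertex $z=0$ is $w\mapsto P_qw+U_d$, that is, $1/z\mapsto P_q/z-V_d$. In the coordinate $z$,
$$
g_c=\frac1{\sqrt{P_p}}\begin{pmatrix}P_p&U_c\\0&1\end{pmatrix},\quad
g_d=\frac1{\sqrt{P_q}}\begin{pmatrix}1&0\\-V_d&P_q\end{pmatrix},\quad
\tr g_cg_d=\frac{P_p+P_q-U_cV_d}{\sqrt{P_pP_q}}.
$$

Recall that if $A,B\in SL_2(\R)$ lift standard generators of a hyperbolic pair of pants, with $A,B,AB$ the boundary loops, then $\tr A\,\tr B\,\tr AB<0$. Indeed, this product is independent of the lifts and never vanishes on the connected space of such structures, and for three cusps the traces are $2,2,-2$.

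If $p\neq q$, take $A=g_c$ and $B=g_d$. Their traces are positive, so $\tr g_cg_d=-T_\gamma$.

If $p=q$, the ends of $E$ divide the circle $p$ into paths $u,v$, so that the two turns are $uv$ and $EvuE^{-1}$. Take $A,B$ to represent $uE^{-1}$ and $Ev$, which are the loops $\alpha,\beta$. Then $(g_c,g_d)=\pm(AB,BA)$, and the Cayley--Hamilton theorem gives
$$
\tr g_cg_d=\tr A^2B^2=\tr A\,\tr B\,\tr AB-(\tr A)^2-(\tr B)^2+2 .
$$
This equals $2-T_\alpha T_\beta T_p-T_\alpha^2-T_\beta^2$, as required. \qed

\begin{lemma}\label{shear}
If $\Lambda(x,h)=\Lambda(x',h)$, then $x=x'$.
\end{lemma}

{\bf Proof}. Write $\delta F=\wh F(x',h)-\wh F(x,h)$. Since $\wh P_p=\wh\ell_p$ and $\wh T_\gamma=(\wh\ell_\gamma/2)\oplus_h(-\wh\ell_\gamma/2)$, all $\delta P_p$ and $\delta T_\gamma$ vanish. The formulas of Lemma \ref{edge} are subtraction free. So for the corners of any triangle, numbered cyclically,
\begin{equation}\label{cycle}
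\delta U_1=-\delta V_2,\qquad \delta U_2=-\delta V_3,\qquad \delta U_3=-\delta V_1 .
\end{equation}

Suppose that $\wh\ell_o\geq0$ at our two points. We claim that if $\delta V_c\neq0$, then $\delta U_c$ is non-zero and has the same sign. At a hole $p\neq o$ we have $V_c=P_p$, and there is nothing to prove. At $o$, it suffices to see that $\wh V_c$ is a non-decreasing function of $\wh U_c$ when $h$ and $\wh P_o$ are fixed. For $h>0$ this is clear from (\ref{UV}). For $h=0$ we have $\wh V_c\geq\wh P_o\geq0$, so (\ref{UV}) gives $\wh V_c=\max(\wh U_c,\wh P_o)$.

By the claim and (\ref{cycle}), a non-zero $\delta V_i$ forces $\delta V_{i+1}$ to be non-zero and of the opposite sign. Signs cannot alternate around a triangle. So all $\delta V_c$ vanish, and then so do all $\delta U_c$.

If $\wh\ell_o\leq0$, exchange the roles of $U$ and $V$. Now $U_c=1$ at the holes $p\neq o$. At $o$, for $h=0$, we have $\wh U_c\geq0\geq\wh P_o$, so that $\wh U_c=\max(\wh V_c,0)$.

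In both cases the second formula in (\ref{UV}) gives $\delta X_E=0$ for every edge $E$. \qed

\vskip 2mm
{\bf Proof of Proposition \ref{thur}}. By Lemmas \ref{height} and \ref{shear}, the map $\Lambda$ is injective. Suppose that $\Lambda(v)=-\Lambda(w)$. For non-peripheral $\gamma$ we have $\wh\ell_\gamma\geq0$, so $\wh\ell_\gamma(v)=0$. Choose finitely many non-peripheral simple loops $\alpha_i$ filling $S$. The loop around a hole $p$ is homotopic to the boundary of a region cut out by their geodesics, so $|\ell_p|\leq2\sum\ell_{\alpha_i}$. Hence $\Lambda(v)=0$.

Lemma \ref{hemi} now identifies the Thurston compactification with $D$. The tropical compactification was identified with $D$ in Section \ref{main}, and the two identifications agree on $\T_S$. \qed

\paragraph{Examples.} 1. The classical Teichm\"uller space, in which all holes are cusps, is given by the $m$ independent linear equations $\wh\ell_p=0$ on $x$. Its closure in $D$ is the hemisphere defined by the same equations. So its Thurston compactification is a closed ball of dimension $6g-6+2m$.

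\vskip 2mm
2. For the torus with one hole, the edges are met in the order $X,Y,Z,X,Y,Z$, and $P=(XYZ)^2$. For the edge with coordinate $Z$,
$$
U_c=(1+X+XY)(1+XYZ),\qquad V_d=ZU_c,\qquad T_\alpha=T_\beta=\frac{1+X+XY}{\sqrt{XY}},
$$
and Lemma \ref{edge} becomes $ZU_c^2=PT_\alpha^2(2+T_p)$. The tropical boundary is a two-sphere. The boundary of the classical Teichm\"uller space is its great circle $x+y+z=0$.

\end{document}
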